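\documentclass[11pt]{amsart}
\usepackage[british]{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\def\F{\mathcal{F}}
\def\C{\mathcal{C}}
\def\D{\mathcal{D}}
\def\G{\mathcal{G}}
\def\I{\mathfrak{I}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Gai}{Gai}
\DeclareMathOperator{\Vis}{Vis}
\DeclareMathOperator{\Forbh}{Forb_{h}}

\title{When forbidden homomorphisms give a Ramsey class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a set $\F$ of finite connected relational structures, the class
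$\Forbh(\F)$ has a standard expansion with the amalgamation property. Foniok
proved that this expansion, with arbitrary linear orderings, is a Ramsey class
when $\F$ consists of trees, and asked for which $\F$ this holds. We give a
mixing condition that is necessary for every~$\F$. It is also sufficient
whenever the minimal separators of the members of~$\F$ contain no large
independent sets. In particular, this answers the question for all $\F$ with a
finite expanded signature. If such an $\F$ has no redundancy, the class is
Ramsey exactly when the induced cycles in its members have bounded length. The
Ramsey classes obtained need not be locally finite.
\end{abstract}

\maketitle

\section{Introduction}

Whether a class is Ramsey can depend on how far information travels in its
members. Take the digraphs with no directed cycle, record which vertices are
joined by directed paths, and order the vertices arbitrarily. Let $A$ be a pair
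of vertices with no path between them. Let $B$ consist of two triples
$u\prec v\prec w$ and $u'\prec v'\prec w'$ and the two arcs $u\to w$ and
$w'\to u'$. In any acyclic digraph~$C$, fix a topological ordering, and colour
each copy of~$A$ according to whether this ordering agrees with~$\prec$ on it.
In a copy of~$B$, the orderings agree on one of the pairs $uv$, $vw$ and
disagree on one of $u'v'$, $v'w'$. So no copy of~$B$ is monochromatic. The
colouring exists because the ends of a directed path stay related however long
the path is.

Forbidding trees creates no such problem. For a set $\F$ of connected
structures, let $\Forbh(\F)$ be the class of finite structures to which no
member of~$\F$ maps homomorphically. Its \emph{expanded class} records where
the pieces of the members of~$\F$ can be mapped, just as we recorded directed
paths above.

\begin{thm}[Foniok~\cite{Fon}]\label{thm:foniok}
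If $\F$ is a set of finite relational trees over a finite signature, then the
ordered expanded class for $\Forbh(\F)$ is a Ramsey class.
\end{thm}

Foniok asked for a classification of the sets~$\F$ with this property, and in
particular whether every set of connected structures has it. The example
above, a classical one (see~\cite{Sok,HK}), shows that some do not.

The closest later work is that of Hubi\v cka and Ne\v set\v ril~\cite{HN19}.
They proved that hereditary strong amalgamation classes of ordered structures
are Ramsey if they are \emph{locally finite}. Roughly, this means that the
obstacles to completing a partial structure have bounded size. Using a variant
of the expansion, they deduced Ramsey theorems for finite~$\F$, and for regular
infinite~$\F$ that satisfy a local finiteness hypothesis. Their theorem is
still the main source of Ramsey classes; see the survey~\cite{HK} and the
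recent application~\cite{Kon}. It gives a sufficient condition, not a
classification.

We show that the phenomenon in the example is, in wide generality, the only
obstruction. Call $\F$ \emph{mixing} if the two ends of every long chain of
amalgams, built from finitely many kinds of link, are independent of each
other. Our results are as follows.
\begin{itemize}
\item For every $\F$, if the ordered expanded class is Ramsey, then $\F$ is
mixing.
\item The converse holds for all \emph{narrow}~$\F$. These include every $\F$
whose Gaifman graphs exclude some $K_{2,t}$ as an induced minor. So they include
all sets of trees and all regular sets, that is, sets with a finite expanded
signature.
\item If $\F$ is narrow and the induced cycles of its Gaifman graphs have
bounded length, then the class is Ramsey. Theorem~\ref{thm:foniok} is a special
case. For regular sets without redundancy, the bound on induced cycles is also
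necessary.
\end{itemize}
Local finiteness is not assumed, and it fails for some of these Ramsey classes.
We do not know whether mixing is sufficient for sets that are not narrow.

Sections~\ref{sec:def} and~\ref{sec:exp} fix the setting, and the results are
stated in Section~\ref{sec:main}. Necessity is proved in
Section~\ref{sec:nec}, and sufficiency in
Sections~\ref{sec:partite}--\ref{sec:holes}. Section~\ref{sec:lf} contains a
Ramsey class that is not locally finite. Some comments and open problems come
last.

\section{Basic definitions}\label{sec:def}

\subsection*{Relational structures}
All structures are finite and relational, and all arities are positive. We fix
a finite signature~$\sigma$. Substructures are induced, and $A[X]$ is the
substructure of~$A$ on~$X$. We write $A^*$ for the $\sigma$-reduct of~$A$. In
the \emph{Gaifman graph} $\Gai(A)$, two distinct elements are adjacent if they
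occur together in a tuple of a relation. The structure is \emph{connected} if
this graph is connected, and \emph{irreducible} if it is complete. A structure
is \emph{$\F$-free} if no member of~$\F$ has a homomorphism to it. The
\emph{pullback} of~$A$ along a map $g\colon X\to\dom A$ is the structure on~$X$
in which a tuple is in a relation exactly when its image under~$g$ is.

\subsection*{Ramsey classes}
We write $C\to(B)^A_r$ if for every $r$-colouring of the embeddings $A\to C$
there is an embedding $g\colon B\to C$ such that all $g\circ f$, for embeddings
$f\colon A\to B$, have the same colour. A class is \emph{Ramsey} if for all its
members $A,B$ and all~$r$ it contains such a~$C$. A structure is
\emph{ordered} if it has an additional relation~$\preceq$ that is a linear
ordering.

\begin{thm}[Ne\v set\v ril--R\"odl~\cite{NR77}]\label{thm:nr}
The ordered structures of any finite relational signature form a Ramsey class.
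\end{thm}

We use two more classical results. The Hales--Jewett theorem~\cite{HJ} says
that for a finite set~$\Sigma$, given~$r$ and large~$h$, every $r$-colouring of
$\Sigma^h$ has a monochromatic combinatorial line. The sunflower
lemma~\cite{ER} says that a large enough family of sets of bounded size has
any prescribed number of members whose pairwise intersections coincide.

\subsection*{Graphs}
For a vertex set $U$, let $N(U)$ be the set of vertices outside~$U$ with a
neighbour in~$U$, and put $N[U]=U\cup N(U)$. Connected sets are non-empty. Two
sets \emph{touch} if they intersect or are joined by an edge. A component~$U$
of $G-S$ is \emph{full} if $N(U)=S$, and $S$ is a \emph{minimal separator} if
$G-S$ has at least two full components. Given two connected sets that do not
touch, any inclusion-minimal set that avoids and separates them is a minimal
separator.

A \emph{hole} is an induced cycle of length at least four. A graph without
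holes is \emph{chordal}. We need three standard facts about a chordal graph
(see~\cite{BP}).
\begin{enumerate}
\item[(C1)] Every minimal separator is a clique.
\item[(C2)] The maximal cliques are the nodes of a \emph{clique tree}: those
containing a given vertex form a subtree, and neighbouring nodes intersect in a
minimal separator.
\item[(C3)] If some connected sets pairwise touch, then one clique meets them
all.
\end{enumerate}
The last fact follows from (C2) and the Helly property of subtrees.

\section{The expanded class}\label{sec:exp}

From now on $\F$ is an arbitrary set of connected $\sigma$-structures. The
definitions and the two lemmas of this section are due to Hubi\v cka and
Ne\v set\v ril~\cite{HN15}. Their amalgamation theorem is stated for
regular~$\F$, so we include proofs.

\subsection*{Pieces}
A \emph{rooted structure} is a $\sigma$-structure with a tuple of distinct
elements, its \emph{roots}. The \emph{join} $M\oplus M'$ of two rooted
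structures with equally many roots arises from their disjoint union by
identifying corresponding roots.

Let $F\in\F$, let $R$ be a minimal separator of $\Gai(F)$, and let $I$ be a
full component of $\Gai(F)-R$. Then $F[I\cup R]$, rooted at any enumeration
of~$R$, is a \emph{piece} of~$F$ with \emph{interior}~$I$. Let $\I(M)$ be the
class of rooted structures $M'$ such that $M\oplus M'$ is isomorphic to a
member of~$\F$. Two pieces are \emph{equivalent} if they have the same
class~$\I$. The set $\F$ is \emph{regular} if there are finitely many
equivalence classes. For trees these are the definitions of~\cite{Fon}.
(In~\cite{HN15} a join is formed only if the roots induce the same structure on
both sides. Our proofs work under that convention too.)

\begin{lem}\label{lem:replace}
Let $M$ be a member $F$ of~$\F$, or a piece of~$F$. Take pieces of~$F$ whose
interiors pairwise do not touch and, if $M$ is a piece, lie in the interior
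of~$M$. For each of them, delete its interior from~$M$ and attach an equivalent
piece at its roots. The result is isomorphic to a member of~$\F$, or to a piece
equivalent to~$M$, respectively.
\end{lem}

\begin{proof}
By the definition of equivalence, one replacement does not affect whether a
structure is isomorphic to a member of~$\F$. Apply this repeatedly to~$F$, or
to each join $M\oplus M'$. It remains to check that a modified piece is a piece
of the modified~$F$. This holds because every inserted interior is connected
and adjacent to all the roots at which it is attached.
\end{proof}

\subsection*{Expansion}
Let $\tau$ have one symbol for each equivalence class of pieces, with the
number of roots as its arity. Write $S_M$ for the symbol of the class of~$M$.
The \emph{canonical expansion} $\widehat W$ of an $\F$-free
$\sigma$-structure~$W$ has $\bar x\in S_M$ if and only if some piece equivalent
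to~$M$ has a homomorphism to~$W$ that sends its roots to~$\bar x$. The
\emph{expanded class}~$\C$ consists of all substructures~$D$ of
structures~$\widehat W$; such a $W$ is a \emph{witness} for~$D$. The
\emph{ordered expanded class}~$\vec\C$ consists of the members of~$\C$ with all
their linear orderings.

\begin{lem}\label{lem:amalg}
Let $W_1,W_2$ be $\F$-free, let $Z=\dom W_1\cap\dom W_2$, and suppose that
$\widehat W_1[Z]=\widehat W_2[Z]$. Then $W=W_1\cup W_2$ is $\F$-free, and
$\widehat W_1,\widehat W_2$ are substructures of~$\widehat W$.
\end{lem}

\begin{proof}
Let $f\colon M\to W$ be a homomorphism, where $M$ is some $F\in\F$ or a piece
of~$F$. An \emph{$i$-component} is a component of the subgraph of $\Gai(F)$
induced by $f^{-1}(\dom W_i\setminus Z)$.

We first describe a cutting step. Let $O$ be a connected set in $\Gai(F)$ that
touches no $2$-component. If $M$ is a piece, assume also that $f$ sends its
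roots into~$W_1$ and that every root has a neighbour in~$O$. Then $f$ sends
$N(U)$ into~$Z$ for every $2$-component~$U$. Let $O_U$ be the component of
$\Gai(F)-N[U]$ containing~$O$. Put $R_U=N(O_U)\subseteq N(U)$, and let $I_U$ be
the component of $\Gai(F)-R_U$ containing~$U$. Both $O_U$ and $I_U$ are full.
So $I_U$ is the interior of a piece~$M_U$ whose roots are sent into~$Z$. If $M$
is a piece, its roots lie in $O_U\cup R_U$, so $I_U$ lies in its interior.

Two sets $I_U,I_{U'}$ are nested or do not touch. Indeed, $U'$ avoids~$R_U$, so
it lies in~$I_U$ or avoids it. If $U'\subseteq I_U$, then
$O_U\subseteq O_{U'}$; hence $I_{U'}$ avoids~$R_U$ and lies in~$I_U$. If $U'$
avoids~$I_U$ and $U$ avoids~$I_{U'}$, then $R_{U'}\subseteq N(U')$
avoids~$I_U$. So $I_U$ lies in a component of $\Gai(F)-R_{U'}$ other
than~$I_{U'}$.

Suppose that, for each~$U$, the image of the roots of~$M_U$ is in $S_{M_U}$
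in~$\widehat W_1$. Then Lemma~\ref{lem:replace}, applied to the maximal
sets~$I_U$, turns $M$ into a member of~$\F$ that maps to~$W_1$, or into an
equivalent piece that maps to~$W_1$ with the same image of the roots. This is
the cutting step.

We now show that if $f$ sends the roots of a piece~$M$ into~$W_i$, then their
image is in $S_M$ in~$\widehat W_i$. We use induction on the size of the
interior, and we may take $i=1$. If no $2$-component is adjacent to all roots,
let $O$ be a full component at the roots other than the interior. Every $I_U$
is then smaller than the interior, so induction and the cutting step apply.
Otherwise the roots are sent into~$Z$. Let $O$ be a $2$-component adjacent to
all of them, and exchange the roles of $W_1$ and~$W_2$. The sets~$I_U$ avoid~$O$
and so are again smaller. We obtain the relation in~$\widehat W_2$, which
agrees with~$\widehat W_1$ on~$Z$.

Finally, let $M=F$. As $W_2$ is $\F$-free, there is a $1$-component. Taking it
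as~$O$, we obtain a member of~$\F$ that maps to~$W_1$, a contradiction.
\end{proof}

\subsection*{Canonical amalgams}
Let $D_1,D_2\in\C$ agree on the intersection of their domains. Choose witnesses
$W_1,W_2$ with no other common elements. The \emph{canonical amalgam}
$D_1\otimes D_2$ is the substructure of $\widehat{W_1\cup W_2}$ on
$\dom D_1\cup\dom D_2$. It does not depend on the witnesses. For if $W_1'$ is
another witness for~$D_1$, then by Lemma~\ref{lem:amalg} both $W_1\cup W_2$ and
$W_1'\cup W_2$ keep their expansions inside $W_1\cup W_1'\cup W_2$. Likewise,
structures on the bags of a tree decomposition that agree on their overlaps
have a canonical amalgam, which can be formed in any order.

Sets $Y,Y'$ are \emph{independent} in $D\in\C$ if
$D[Y\cup Y']=D[Y]\otimes D[Y']$. This is independence over $Y\cap Y'$, in the
spirit of~\cite{TZ}. We use the following properties.
\begin{enumerate}
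\item[(A1)] If $\dom D_1\cap\dom D_2\subseteq Y_i\subseteq\dom D_i$ for
$i=1,2$, then $(D_1\otimes D_2)[Y_1\cup Y_2]=D_1[Y_1]\otimes D_2[Y_2]$.
\item[(A2)] A map from a canonical amalgam to some $D\in\C$ is a homomorphism
if it is an embedding on each of the amalgamated structures.
\item[(A3)] If $Y=\dom D_1\cap\dom D_2$ and $Y,Y'$ are independent in~$D_2$,
then $\dom D_1$ and $Y'$ are independent in $D_1\otimes D_2$.
\item[(A4)] The class $\C$ is closed under pullbacks.
\end{enumerate}
Property (A1) holds because a witness for a structure is a witness for its
substructures. For (A2), attach witnesses for the amalgamated structures to a
witness for~$D$ along their images. By Lemma~\ref{lem:amalg} the result is still
a witness for~$D$, and the union of the witnesses maps to it. For (A3), the
structure on $\dom D_1\cup Y'$ is
$D_1\otimes D_2[Y]\otimes D_2[Y']=D_1\otimes D_2[Y']$. For (A4), extend the
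given map to a surjection onto a witness~$W$. The pullback of~$W$ is $\F$-free.
Its expansion is the pullback of~$\widehat W$, because a homomorphism from a
piece lifts with any prescribed preimages for the roots.

\section{Main result}\label{sec:main}

\subsection*{Chains}
A \emph{link} is a structure in~$\C$ with two distinguished subsets, its
\emph{entry} and \emph{exit}, whose union is its domain. A \emph{chain of
length~$n$} consists of sets $Y_0,\dots,Y_n$, any two of which intersect in the
same set~$Z$, and links $D_1,\dots,D_n$. The link $D_i$ has entry~$Y_{i-1}$ and
exit~$Y_i$, and agrees with $D_{i+1}$ on~$Y_i$. We identify the chain with the
canonical amalgam of its links, and call $Y_0$ and~$Y_n$ its \emph{ends}. By
(A1) and (A3), a chain has independent ends as soon as one of its subchains
does.

\begin{defi}
The set $\F$ is \emph{mixing} if for every finite set $\D$ of links there is an
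$n$ such that every chain of length~$n$ whose links are isomorphic to members
of~$\D$ has independent ends.
\end{defi}

In terms of pieces, this says the following. Suppose that a piece maps into the
union of the witnesses of a long chain, with its roots in the two ends. Then an
equivalent piece maps, with the same roots, into witnesses for the two ends
glued along~$Z$ alone.

\begin{defi}
The set $\F$ is \emph{narrow} if, for every $\sigma$-structure $W$ whose
irreducible substructures are $\F$-free, there is a $t$ with the following
property. If a piece of some $F\in\F$ has a homomorphism to~$W$, then no $t+1$
of its roots are pairwise non-adjacent in $\Gai(F)$.
\end{defi}

One $t$ works for all~$W$ if the Gaifman graphs exclude some complete bipartite
graph $K_{2,t}$ as an induced minor: contract two full components. This covers
chordal Gaifman graphs. It also covers every $\F$ with minimal separators of
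bounded size, and so all regular sets, all sets of trees and all sets of
cycles.

\begin{thm}\label{thm:main}
Let $\sigma$ be a finite relational signature, let $\F$ be a set of finite
connected $\sigma$-structures, and let $\vec\C$ be the ordered expanded class
for $\Forbh(\F)$.
\begin{enumerate}
\item If $\vec\C$ is a Ramsey class, then $\F$ is mixing.
\item If $\F$ is narrow and mixing, then $\vec\C$ is a Ramsey class.
\end{enumerate}
\end{thm}

The proof also gives two criteria that do not mention the expansion. Call $\F$
\emph{irredundant} if every homomorphism between members of~$\F$, including
every endomorphism, is an isomorphism.

\begin{cor}\label{cor:holes}
If $\F$ is narrow and the holes in the Gaifman graphs of its members have
bounded length, then $\vec\C$ is a Ramsey class.
\end{cor}

\begin{cor}\label{cor:irr}
Let $\F$ be regular and irredundant. Then $\vec\C$ is a Ramsey class if and
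only if the holes in the Gaifman graphs of the members of~$\F$ have bounded
length.
\end{cor}

\begin{exa}
The Gaifman graph of a tree is chordal, so Corollary~\ref{cor:holes} contains
Theorem~\ref{thm:foniok}. It also applies to every finite~$\F$. On the other
hand, no infinite set of directed cycles is mixing. Take a single arc as the
only link, with $Z=\emptyset$. The ends of a long chain are joined by a directed
path, which is a piece. Disjoint independent sets are joined by no relation,
because pieces are connected.
\end{exa}

\subsection*{Idea of proof}
Necessity comes from two colourings like the one in the introduction. For
sufficiency, we iterate the partite construction to get a tower of Ramsey
structures. A cycle at one level acquires a chord at the level below. If a
piece becomes chordal at a lower level, then amalgamation shows that it cannot
create a new relation on a copy of~$B$.

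The difficulty is that the height of the tower must be fixed in advance, while
the pieces are arbitrarily large. Proposition~\ref{prop:triang} shows that a
bounded number of levels suffices to triangulate any graph with small minimal
separators and short holes. A long hole passes through a thin region that can
be cut out along cliques. Mixing allows us to glue this region back
(Proposition~\ref{prop:good}).

\section{Ramsey classes are mixing}\label{sec:nec}

We prove Theorem~\ref{thm:main}(1). The colourings adapt the usual argument
against arbitrary orderings of posets and equivalence relations~\cite{Sok,HK}.
Ivanov~\cite{Iva} used a related argument for independent sequences.

Suppose that $\vec\C$ is Ramsey and $\F$ is not mixing. By K\H onig's lemma
there is an infinite chain $Y_0,Y_1,\dots$, with finitely many isomorphism
types of links~$D_i$, in which $Y_0$ and $Y_n$ are not independent for any
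$n\ge1$. Let $Z$ be the common intersection; note that $Y_0\ne Z$. Order~$Z$,
and extend this to an ordering of each~$Y_i$ in which $Z$ comes first. A
\emph{side type} is the isomorphism type of an ordered~$Y_i$. A \emph{link
type} is the isomorphism type of a~$D_i$ with its entry and exit ordered. There
are finitely many of each. A \emph{walk of length~$n$} in $C\in\vec\C$ is a map
$Y_0\cup\dots\cup Y_n\to\dom C$ that embeds each link and preserves the
ordering of each~$Y_i$.

\begin{lem}\label{lem:walk}
Some $C\in\vec\C$ has walks of all lengths.
\end{lem}

\begin{proof}
Let $t$ be the number of side types. Let $B\in\vec\C$ contain a copy of each
chain $Y_0',\dots,Y_k'$ with $k\le t$ made of our link types, ordered
compatibly with those types. If $k\ge1$ and both ends have the same side
type~$p$, amalgamate one more copy $Y'$ of~$p$ with the chain over~$Z$. Let $B$
contain this amalgam with two orderings, both beginning with~$Z$. In the first,
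the remaining parts of $Y_0',Y',Y_k'$ follow as blocks in this order. In the
second, the blocks come in the order $Y_k',Y',Y_0'$. Let $A_p$ be the canonical
amalgam of two copies of~$p$ over~$Z$, with the first block before the second.

By repeated use of the Ramsey property, choose $C$ so that, for any colouring
with a sufficiently large fixed number of colours, some copy of~$B$ is
monochromatic for each side type and for each~$A_p$. Suppose that the walks
in~$C$ have bounded length. For a copy $Y$ of a side type in~$C$, let $h(Y)$ be
the largest~$n$ such that some walk of length~$n$ maps $Y_n$ onto~$Y$. Colour
$Y$ by the link type of $D_{h(Y)+1}$, or by a blank if there is no such walk.
Colour a copy of~$A_p$ according to whether $h$ is defined on both sides and is
smaller on the first.

In a monochromatic copy of~$B$, each side type~$p$ has one colour~$c(p)$. The
colour of the type of~$Y_0$ is not blank. If $c(p)$ is a link type, then $h$
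strictly increases from entry to exit along each copy of that link in~$B$. So
the colour of its exit type is not blank either. Following~$c$, we reach a chain
$Y_0',\dots,Y_k'$ with $1\le k\le t$ and ends of the same type~$p$, along every
copy of which $h$ increases.

In the first ordering of the corresponding amalgam we have $h(Y_0')<h(Y')$ or
$h(Y')<h(Y_k')$. Both pairs are copies of~$A_p$, by (A1). So $h$ increases on
every copy of~$A_p$ in~$B$. The second ordering then gives
$h(Y_k')<h(Y')<h(Y_0')$, a contradiction.
\end{proof}

Fix this~$C$ and forget its ordering. Some map $Z\to\dom C$, with image~$Z'$
say, extends to walks of all lengths. Let $C^{(2)}$ be the union of two copies
of $\dom C$ glued along~$Z'$, with the structure pulled back from~$C$. It is
in~$\C$ by (A4). Call two embeddings of~$C$ into a structure \emph{twins} if
they agree on~$Z'$ and together form an embedding of~$C^{(2)}$. Call them
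\emph{independent} if they agree on~$Z'$ and together form an embedding of the
canonical amalgam of two copies of~$C$ over~$Z'$.

\begin{lem}\label{lem:twins}
There are $L\in\C$ and embeddings $\gamma_0,\dots,\gamma_n\colon C\to L$ such
that consecutive ones are twins and $\gamma_0,\gamma_n$ are independent.
\end{lem}

\begin{proof}
Fix an ordering of $\dom C$ in which $Z'$ comes first. Let $A$ be the canonical
amalgam of two copies of~$C$ over~$Z'$, with one block before the other. Let $B$
be the canonical amalgam of $C^{(2)}$ and a third copy of~$C$ over~$Z'$, with
the block of the third copy between those of the twins. Choose
$L\to(B)^A_2$ in~$\vec\C$.

The twin relation generates an equivalence relation on the embeddings of~$C$
into the unordered~$L$. Order its classes linearly. Colour a copy of~$A$
according to whether the class of its first side precedes that of its second.
If independent embeddings were never equivalent, then in every copy of~$B$ the
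two copies of~$A$ that use the middle block would have different colours.
\end{proof}

Take $n$ from Lemma~\ref{lem:twins}, and take a walk~$f$ of length~$n$ with
$f[Z]=Z'$. The map that sends $y\in Y_i$ to $\gamma_i(f(y))$ embeds each link
into~$L$, so it is a homomorphism by (A2). It embeds $Y_0$ and $Y_n$ as
independent sets that meet in the image of~$Z$. Hence the chain has no tuple on
$Y_0\cup Y_n$ beyond those of the canonical amalgam of its ends. By (A2) it has
all of those. So $Y_0$ and $Y_n$ are independent. This contradiction proves
Theorem~\ref{thm:main}(1).\qed

\section{Partite construction}\label{sec:partite}

Fix $A,B\in\vec\C$ and~$r$. We may assume that $A$ is non-empty and embeds
into~$B$. By enlarging~$B$, we may also assume that it is an ordering
of~$\widehat{B^*}$.

\subsection*{Systems}
Let $\rho$ be a finite signature with one $k$-ary symbol for each isomorphism
type of $k$-element ordered substructure of~$B$, for $k\ge1$. Let $\tilde B$ be
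the $\rho$-structure on $\dom B$ in which the increasing enumeration of each
non-empty subset carries the symbol of its type. Define $\tilde A$ likewise. A
\emph{copy} of $A$ or~$B$ in a $\rho$-structure is a homomorphism from
$\tilde A$ or~$\tilde B$. The copies of~$A$ in~$\tilde B$ are exactly the
embeddings $A\to B$.

A \emph{system} is an ordered $\rho$-structure in which every tuple of a
$\rho$-relation is strictly increasing and carries only one symbol. Copies in a
system are order-preserving embeddings. Two elements of a $\rho$-structure are
\emph{adjacent} if they form a tuple of a binary $\rho$-relation.

The next lemma uses the partite construction of Ne\v set\v ril and
R\"odl~\cite{NR89}. The idea of iterating it comes from~\cite{Nes,HN19}.

\begin{lem}\label{lem:tower}
There are systems $X_0,X_1,\dots$ and $\rho$-homomorphisms $X_{j+1}\to X_j$
with the following properties.
\begin{enumerate}
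\item For every $r$-colouring of the copies of~$A$ in~$X_j$, some copy of~$B$
is monochromatic.
\item Every clique of $X_{j+1}$ is mapped injectively into a copy of~$B$
in~$X_j$.
\item In any cyclic sequence of at least four elements of~$X_{j+1}$ in which
consecutive terms are equal or adjacent, some two non-consecutive terms have
equal or adjacent images in~$X_j$.
\end{enumerate}
\end{lem}

\begin{proof}
To get~$X_0$, apply Theorem~\ref{thm:nr} to $\tilde A$ and~$\tilde B$, and
delete all $\rho$-tuples that lie in no embedded~$\tilde B$.

Given $X_j$, we construct $\rho$-structures $P_0,\dots,P_q$ with
homomorphisms~$\pi$ to~$X_j$. Let $P_0$ be a disjoint union of structures
$\tilde B$, one mapped onto each copy of~$B$ in~$X_j$. Let $e_1,\dots,e_q$ be
the copies of~$A$ in~$X_j$ that lie in a copy of~$B$.

Given $P_{k-1}$, let $V$ be its substructure on the preimage of the range
of~$e_k$. Let $\Sigma$ be the set of copies~$f$ of~$A$ in~$V$ with $\pi f=e_k$;
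it is non-empty. Take $h$ from the Hales--Jewett theorem for $\Sigma$ and~$r$.
Let $E$ be the substructure of the direct power~$V^h$ on the tuples whose
coordinates all have the same image under~$\pi$. This common image defines
$\pi$ on~$E$. Each word in~$\Sigma^h$ is a copy of~$A$ in~$E$. For each
combinatorial line define $\varphi\colon V\to E$ by
\[
\varphi(x)_i=\begin{cases}
x&\text{if coordinate $i$ is variable},\\
f(e_k^{-1}\pi(x))&\text{if coordinate $i$ holds the letter $f\in\Sigma$}.
\end{cases}
\]
Every coordinate of~$\varphi$ is a homomorphism and one is the identity, so
$\varphi$ is an embedding. Obtain $P_k$ from~$E$ by attaching a new copy
of~$P_{k-1}$ freely along each~$\varphi$. These copies are substructures
of~$P_k$. Let $X_{j+1}$ be $P_q$ with any ordering for which $\pi$ is monotone.
It is a system because $X_j$ is one.

(1) For any colouring in~$P_k$, a monochromatic line gives a copy of~$P_{k-1}$
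in which all copies of~$A$ over~$e_k$ have one colour. Descending, we find a
copy of~$P_0$ in which the colour of a copy of~$A$ depends only on its image
under~$\pi$. Now apply (1) for~$X_j$.

(2) and (3) hold in~$P_0$, and we prove them for~$P_k$ by induction. A clique
lies in a copy of~$P_{k-1}$ or in~$E$, and $E$ is mapped into a copy of~$B$.
Adjacent elements have distinct images. This gives~(2).

For (3), we are done if two non-consecutive terms lie in~$E$. Otherwise there
are at most two terms in~$E$, and they are consecutive. The remaining terms form
an interval outside~$E$, so they lie in a single copy of~$P_{k-1}$. So do their
neighbours in the sequence, and induction applies.
\end{proof}

\subsection*{Levels and labels}
Below we consider graphs whose vertices are mapped to some~$X_n$, and hence to
every $X_j$ with $j\le n$. Subgraphs inherit the map, and a \emph{supergraph}
always has the same vertices and the same map. A set of vertices is \emph{clean
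at level~$j$} if any two of its members have equal or adjacent images in~$X_j$.
A graph \emph{lies over level~$j$} if all its edges are clean at level~$j$. It
then lies over all lower levels too. By Lemma~\ref{lem:tower}(3), we can add a
chord to a hole at the cost of one level. Therefore
\begin{equation}\label{eq:small}
\parbox{.82\textwidth}{a graph with at most $y$ vertices that lies over level
$j+\binom y2$ has a chordal supergraph that lies over level~$j$.}
\end{equation}

Let $G$ lie over level~$1$. By Lemma~\ref{lem:tower}(2), each clique~$K$ of~$G$
is mapped into a copy of~$B$ in~$X_0$. Its \emph{label} $\lambda(K)\in\C$ is
the pullback to~$K$ of the unordered~$B$. The label does not depend on the copy,
since tuples of~$X_0$ carry only one symbol. Call $G$ \emph{good} if some
$L\in\C$ with domain $V(G)$ has $L[K]=\lambda(K)$ for all cliques~$K$. We then
say that $L$ \emph{realises}~$G$. A chordal graph over level~$1$ is realised by
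the canonical amalgam of the labels along a clique tree. So a graph is good if
it has a chordal supergraph over level~$1$.

\section{Triangulation}\label{sec:triang}

Let $\G_w$ be the class of graphs whose minimal separators have at most $w$
vertices, where $w\ge1$.

\begin{lem}\label{lem:touch}
Let $G\in\G_w$ and let $U,U'$ be connected sets. If $w+1$ disjoint connected
sets each touch both $U$ and~$U'$, then $U$ touches~$U'$. Every induced
subgraph of~$G$ is in~$\G_w$.
\end{lem}

\begin{proof}
A minimal separator between $U$ and~$U'$ would have to meet all $w+1$ sets. For
the second statement, apply the first to two full components in the subgraph
and to the single vertices of their separator.
\end{proof}

To \emph{eliminate} a connected set~$U$ is to delete it and make $N(U)$ a
clique. To \emph{saturate} a set is to make it a clique. Part~(3) of the next
lemma is well known from the theory of minimal triangulations~\cite{PS}.

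\begin{lem}\label{lem:ops}
Let $G'$ arise from $G$ by eliminating~$U$, and let $G''$ arise from~$G$ by
saturating a minimal separator~$K$.
\begin{enumerate}
\item Every hole of~$G'$ extends, by vertices of~$U$, to a hole of~$G$. Every
induced path extends in this way to an induced path with the same ends.
\item Every minimal separator $T$ of~$G'$ is a minimal separator of~$G$, and
the two graphs have a common full component at~$T$ that avoids~$N(U)$.
\item Every minimal separator of~$G''$ is a minimal separator of~$G$ with the
same full components.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A hole or induced path that uses a new edge has no other vertex in~$N(U)$.
Replace that edge by a shortest path through~$U$.

(2) At most one component of $G'-T$ meets the clique~$N(U)$, so some full
component avoids it. This component is full in~$G$ as well. Take another full
component, and add $U$ to it if it meets~$N(U)$. The resulting set is connected
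in $G-T$ and adjacent to all of~$T$.

(3) Let $T$ be a minimal separator of~$G''$. Some full component of $G''-T$
avoids~$K$, and so lies in a component~$O$ of $G-K$. Thus $T\subseteq O\cup K$.
A full component of $G-K$ other than~$O$ avoids~$T$ and is adjacent to both
ends of every new edge. So the new edges change neither the components of $G-T$
nor their neighbourhoods.
\end{proof}

\begin{prop}\label{prop:triang}
For all $w$ and $\ell\ge4$ there is an $m$ with the following property. If
$G\in\G_w$ has no hole longer than~$\ell$ and lies over level $j+m$, then $G$
has a chordal supergraph in~$\G_w$ that lies over level~$j$.
\end{prop}

\begin{proof}
For a minimal separator $K$ of~$G$, let $Y(K)$ consist of~$K$ and the vertices
of all induced paths with both ends in~$K$. We first bound $|Y(K)|$. The
vertices of~$K$ cut such a path into fewer than $w$ segments. A segment that is
not an edge runs through one component of $G-K$, and closes up to a hole
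through a different, full, component. So the path has length at most $w\ell$.

Let $f(h)$ be the largest number of induced paths of length at most~$h$ between
two distinct vertices of a graph in~$\G_w$. Then $f(1)=1$, and
$f(h)\le wf(h-1)^2$, because a path between non-adjacent vertices passes
through a fixed minimal separator. Hence $|Y(K)|\le y$ for some $y=y(w,\ell)$.

Put $p=\binom y2$, $m=p(p+1)$ and $j_i=j+(p+1-i)p$. Let $G_0=G$. In round
$i=1,\dots,p+1$, obtain $G_i$ from $G_{i-1}$ as follows. As long as the current
graph has a minimal separator that is clean at level~$j_i$ and is not a clique,
saturate one. Then $G_i$ lies over level~$j_i$, and $G_i\in\G_w$ by
Lemma~\ref{lem:ops}(3). We claim that $G_{p+1}$ is chordal.

If it has a hole, then it has a minimal separator~$K$ that is not a clique,
namely one that separates two vertices of the hole. By Lemma~\ref{lem:ops}(3),
$K$ is a minimal separator of every~$G_i$. Let $Y=Y(K)$, computed in~$G$. At
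most $p$ rounds add an edge inside~$Y$, so $G_i[Y]=G_{i-1}[Y]$ for some~$i$.
This graph lies over level $j_i+p$. By~\eqref{eq:small} it has a chordal
supergraph~$H$ over level~$j_i$. As $K$ was not saturated in round~$i$, it is
not clean at level~$j_i$. So it contains two vertices $a,b$ that are
non-adjacent in~$H$.

Every induced $a$--$b$ path of~$G_i$ lies in~$Y$. Indeed, each of its inner
vertices belongs to a minimal separator of~$G_i$ with $a$ and $b$ in different
full components. The same then holds in~$G$, so the vertex lies on an induced
$a$--$b$ path of~$G$.

By (C1), some clique of~$H$ separates $a$ from~$b$ in~$H$, and therefore also
in~$G_i$. It contains a minimal separator $K'$ of~$G_i$ between $a$ and~$b$.
Since $K'$ is clean at level~$j_i$, it is a clique of~$G_i$. But $K'$ must meet
two different full components of $G_i-K$, because each of them connects $a$
to~$b$. This is a contradiction.
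\end{proof}

\section{Long holes}\label{sec:holes}

\subsection*{Corridors}
A \emph{corridor of length~$s$} in a graph consists of a set $Z$ of \emph{hubs}
and connected sets $J_1,\dots,J_s$, called \emph{slabs}, all pairwise disjoint,
such that:
\begin{itemize}
\item two different slabs touch exactly when their indices are consecutive;
\item every hub has a neighbour in every slab;
\item $N(J_a)\subseteq Z\cup J_{a-1}\cup J_{a+1}$ for $1<a<s$.
\end{itemize}
Any run of consecutive slabs forms a corridor with the same hubs. If the graph
is in~$\G_w$ and $s>w$, then $Z$ is a clique by Lemma~\ref{lem:touch}. The next
proof starts with a version of Gy\'arf\'as's path argument~\cite{Gya}.

\begin{lem}\label{lem:corridor}
For all $s>w$ there is an $\ell$ with the following property. For every hole
$Q$ longer than~$\ell$ in a graph $G\in\G_w$, there is a corridor of length~$s$
in which every slab meets~$Q$, and in which some path from $J_1$ to~$J_s$
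avoids $Z\cup J_2\cup\dots\cup J_{s-1}$.
\end{lem}

\begin{proof}
Let $Q=q_0q_1\dots q_{h-1}$. For $0\le i\le h-4$, let $O_i$ be the component of
$G-N[\{q_0,\dots,q_i\}]$ that contains $q_{i+2},\dots,q_{h-2}$, and put
$S_i=N(O_i)$. The sets $O_i$ decrease. Each $S_i$ is a minimal separator, and
$S_i\cap Q=\{q_{i+1},q_{h-1}\}$. Put $u=s^{w+1}$. If $h$ is large, the sunflower
lemma gives indices $i_0<\dots<i_{2u}$ such that the corresponding separators
pairwise intersect in one set~$Z_0$. We have $|Z_0|\le w$ and
$Z_0\cap Q=\{q_{h-1}\}$. For $a=1,\dots,u$ put
\[
\Gamma_a=(S_{i_{2a}}\setminus Z_0)\cup\{q_t: i_{2a-1}<t\le i_{2a}\}.
\]
A vertex of $S_{i_{2a}}\setminus Z_0$ has a neighbour in $O_{i_{2a-1}}$ and is
not in $S_{i_{2a-1}}$, so it lies in $O_{i_{2a-1}}$. It is therefore adjacent
to some $q_t$ with $i_{2a-1}<t\le i_{2a}$. Thus $\Gamma_a$ is connected and lies
in $O_{i_{2a-2}}\setminus O_{i_{2a}}$. The sets $\Gamma_a$ are disjoint and
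avoid~$Z_0$. For $a<b<c$, the set $S_{i_{2b}}\subseteq Z_0\cup\Gamma_b$
separates $\Gamma_a$ from~$\Gamma_c$.

Add the part of the path $q_0\dots q_{h-2}$ before $\Gamma_1$ to~$\Gamma_1$,
and the part after $\Gamma_u$ to~$\Gamma_u$. Then enlarge the sets, one
adjacent vertex at a time, until they partition a component of $G-Z_0$ into
connected sets. By the separation property, only consecutive sets touch. As
their union is connected, all consecutive sets do.

The \emph{hub set} of a run of these sets consists of the vertices of~$Z_0$
with a neighbour in the run. Start with the run of all $u$ sets and divide it
into $s$ equal runs. If one of them has a smaller hub set than the whole, pass
to it and repeat. This happens at most $w$ times. We end with $s$ consecutive
runs that have the same hub set~$Z$. Their unions are the slabs of a corridor.

The path $q_1\dots q_{h-3}$ meets every slab and does not touch $q_{h-1}$. So
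$q_{h-1}\notin Z$, by Lemma~\ref{lem:touch}. The required path goes from $J_1$
back through the earlier sets to~$q_0$, then through $q_{h-1}$ to~$q_{h-2}$,
and through the later sets to~$J_s$.
\end{proof}

\subsection*{Cuts}
Consider a corridor in $G\in\G_w$. Let $k\ge3$, and let
$1<a_0<\dots<a_{k+1}<s$ with all gaps at least two. For $0\le i\le k$ define
the \emph{window}
\[U_i=Z\cup J_{a_i}\cup J_{a_i+1}\cup\dots\cup J_{a_{i+1}}.\]
A \emph{cut} in~$U_i$ is an inclusion-minimal set $K_i$ that avoids the two end
slabs of the window and separates them in $G[U_i]$. It satisfies
$Z\subsetneq K_i$ and $|K_i|\le w$. Let $K_i^-\supseteq J_{a_i}$ and
$K_i^+\supseteq J_{a_{i+1}}$ be the corresponding full components of
$G[U_i]-K_i$. Given cuts $K_0,\dots,K_k$, put
\begin{align*}
V_i&=K_{i-1}\cup K_{i-1}^+\cup(U_i\setminus K_i^+)\qquad(1\le i\le k),\\
V_0&=K_0\cup K_k\cup\bigl(V(G)\setminus(V_1\cup\dots\cup V_k)\bigr).
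\end{align*}
With indices modulo $k+1$, we have $V_i\cap V_{i+1}=K_i$, and non-consecutive
sets meet in~$Z$. A clique of~$G$ lies in~$V_0$ or in some window~$U_i$. In the
latter case it lies in $V_{i+1}$ if it meets~$K_i^+$, and in~$V_i$ otherwise.
So every clique lies in some~$V_i$.

Let $G_i$ be $G[V_i]$ with its two cuts saturated. It arises from an induced
subgraph of~$G$ by eliminating two connected sets. These are $K_{i-1}^-$ and
$K_i^+$ if $i\ge1$, and $K_0^+$ and $K_k^-$ if $i=0$. Hence $G_i\in\G_w$, and
holes and induced paths of~$G_i$ extend as in Lemma~\ref{lem:ops}(1).

\subsection*{Finitely many links}
Mixing applies only to finite sets of links, while the regions between cuts
have unbounded size. The next lemma deals with this.

\begin{lem}\label{lem:finite}
Let $\F$ be mixing and fix~$w$. There is a finite set $\Omega$ of links with the
following property. If $H\in\G_w$ is chordal and lies over level~$1$, and
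$K,K'$ are cliques with at most $w$ vertices, then $H$ is realised by some $L$
such that $(L[K\cup K'],K,K')$ is isomorphic to a member of~$\Omega$.
\end{lem}

\begin{proof}
Let $L$ be the canonical amalgam of the labels along a clique tree. Take the
path in the tree from a node containing~$K$ to a node containing~$K'$. Let
$K=S_0,S_1,\dots,S_h=K'$ be the sequence whose inner terms are the
intersections of consecutive nodes. All terms have size at most~$w$, each
$S_{i-1}\cup S_i$ is a clique, and $S_i\cap S_l\subseteq S_j$ for $i<j<l$. The
\emph{outcome} of a sequence with these properties is the link induced on
$S_0\cup S_h$ by the canonical amalgam of the labels
$\lambda(S_{i-1}\cup S_i)$. By (A1), $L[K\cup K']$ is the outcome of our
sequence. Also by (A1), the outcome of a concatenation is determined by the
outcomes of its parts.

We show by downward induction on~$c$ that the sequences with
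$|S_0\cap S_h|\ge c$ have finitely many outcomes up to isomorphism. For $c>w$
there is nothing to prove. Let $Z=S_0\cap S_h$ have size~$c$. Put $i_0=0$, and
let $i_{t+1}$ be the least $i>i_t$ with $S_i\cap S_{i_t}=Z$, for as long as
there is one.

The segment from $i_t$ to $i_{t+1}-1$ is a single set, or its ends share more
than $c$ vertices. The same is true of the segment from the last~$i_t$ to~$h$.
There are finitely many labels on at most $2w$ vertices. So, by induction, the
outcomes of the segments from $i_t$ to~$i_{t+1}$ belong to a fixed finite set.
These outcomes form a chain; let $n$ be the length that mixing provides for
that set. Chains shorter than~$n$ give finitely many outcomes. For longer
chains, $S_0$ and $S_h$ are independent by (A1) and (A3), so the outcome is
$\lambda(S_0)\otimes\lambda(S_h)$.
\end{proof}

\begin{prop}\label{prop:good}
Let $\F$ be mixing. For every $w$ there is an $n\ge1$ such that every graph
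in~$\G_w$ that lies over level~$n$ is good.
\end{prop}

\begin{proof}
Take $\Omega$ from Lemma~\ref{lem:finite}. Choose $d\ge1$ so that chains of
length~$d$ with links from~$\Omega$ have independent ends. Put
\[
k=3d,\qquad a_i=2w+6+i(w+2),\qquad s=a_{k+1}+2w+5.
\]
Take $\ell\ge4$ from Lemma~\ref{lem:corridor} for corridors of length
$(2w+1)s$, and take $m$ from Proposition~\ref{prop:triang} for $w$ and~$\ell$.
Call a hole \emph{long} if it is longer than~$\ell$. Let $\Vis(G)$ be the set
of vertices of those induced paths, possibly trivial, whose ends both lie on
long holes. We prove the following by induction on $|V(G)|$; it gives the
proposition with $n=2m+1$.
\begin{quote}
Let $G\in\G_w$ have its vertices mapped to $X_{2m+1}$. If $G$ lies over level
$m+1$ and $G[\Vis(G)]$ lies over level $2m+1$, then $G$ is good.
\end{quote}
If $G$ has no long hole, this follows from Proposition~\ref{prop:triang}.
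Otherwise consider the corridors of length~$s$ in which every slab contains a
vertex of a long hole. Choose one with $|J_1\cup\dots\cup J_s|$ as small as
possible.

\smallskip\noindent\emph{Step 1: there is no long hole in
$Z\cup J_3\cup\dots\cup J_{s-2}$.}
Suppose that $Q$ is one. Lemma~\ref{lem:corridor} gives $2w+1$ corridors of
length~$s$ whose slabs are disjoint and all meet~$Q$. The union of the slabs of
each is connected. By minimality it is not contained in
$J_2\cup\dots\cup J_{s-1}$. So it touches both $J_1$ and~$J_3$, or both
$J_{s-2}$ and~$J_s$. One of these alternatives holds for $w+1$ of the unions,
contrary to Lemma~\ref{lem:touch}.

\smallskip\noindent\emph{Step 2: each window $U_i$ has a cut that is clean at
level $m+1$.}
Let $Y=\Vis(G)\cap U_i\setminus(J_{a_i}\cup J_{a_{i+1}})$. The graph $G[Y]$
lies over level $2m+1$ and has no long hole. So it has a chordal supergraph~$H$
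over level $m+1$.

Consider the connected subsets of $G[Y]$ that touch both end slabs of the
window. Each contains a hub or meets all $w+1$ inner slabs. In either case it
touches all the inner slabs, so these sets pairwise touch by
Lemma~\ref{lem:touch}. By (C3), a clique $K$ of~$H$ meets them all.

If $K$ did not separate the end slabs in $G[U_i]$, then $G[U_i]-K$ would contain
an induced path joining vertices of long holes, one in each end slab. This path
would lie in $\Vis(G)$ and contain one of the sets considered, which is
impossible. So $K$ contains a cut~$K_i$.

\smallskip
Form $V_i$ and $G_i$ from these cuts. All the $G_i$ are in~$\G_w$ and lie over
level $m+1$.

\smallskip\noindent\emph{Step 3: $G_0$ is good.}
The graph $G_0$ is smaller than~$G$, and $\Vis(G_0)\subseteq\Vis(G)$ by
Lemma~\ref{lem:ops}(1). As $Z$ is a clique, every new edge of~$G_0$ has an end
in $(K_0\cup K_k)\setminus Z$. So induction applies once we show that
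$\Vis(G_0)$ avoids this set. We treat~$K_0$; the argument for~$K_k$ is its
mirror image.

For $c\le a_0$ put $O_c=V_0\cap(J_c\cup\dots\cup J_{a_1})$. If $c\ge2$, the
neighbours of~$O_c$ in~$G_0$ lie in $Z\cup O_{c-1}$. For $c\in\{4,w+5\}$ we
claim that
\begin{equation}\label{eq:guard}
\text{an induced path of $G_0$ with both ends outside $O_c$ avoids $O_{c+w+1}$.}
\end{equation}
Otherwise delete a vertex of $O_{c+w+1}$ from the path. Each of the two
remaining parts contains a hub or meets all of $J_c,\dots,J_{c+w}$. By
Lemma~\ref{lem:touch} the two parts touch, which is impossible in an induced
path.

Suppose that a hole of~$G_0$ meets $O_{w+5}$ and has a vertex outside
$Z\cup O_3$. Deleting that vertex gives a path that violates~\eqref{eq:guard}
for $c=4$. So a hole that meets $O_{w+5}$ lies in $Z\cup O_3$. It then extends
to a hole of~$G$ in $Z\cup J_3\cup\dots\cup J_{s-2}$, and is not long by
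Step~1. Now \eqref{eq:guard} for $c=w+5$ shows that $\Vis(G_0)$ avoids
$O_{a_0}$, which contains $K_0\setminus Z$.

\smallskip\noindent\emph{Step 4: gluing.}
Let $L_0$ realise~$G_0$. For $1\le i\le k$, the graph $G_i$ has no long hole,
by Step~1. So it has a chordal supergraph in~$\G_w$ over level~$1$. By
Lemma~\ref{lem:finite}, $G_i$ is realised by some $L_i$ that induces on
$K_{i-1}\cup K_i$ a link isomorphic to a member of~$\Omega$. Put
\[
L'=L_1\otimes\dots\otimes L_d,\qquad
L''=L_{d+1}\otimes\dots\otimes L_{2d},\qquad
L'''=L_{2d+1}\otimes\dots\otimes L_{3d}.
\]
In each of these, the first and last cuts are independent, by (A1) and the
choice of~$d$.

Amalgamate $L_0$ with $L'$ over~$K_0$, and amalgamate the result with $L'''$
over~$K_{3d}$. By (A3) and (A1), the cuts $K_d$ and $K_{2d}$ are independent in
the structure obtained. Hence this structure and $L''$ both induce
$\lambda(K_d)\otimes\lambda(K_{2d})$ on their common part $K_d\cup K_{2d}$.
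Their canonical amalgam contains every~$L_i$. It realises~$G$, because every
clique of~$G$ lies in some~$V_i$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:main}(2) and Corollary~\ref{cor:holes}}
Let $C_j$ be the $\sigma$-structure on $\dom X_j$ whose tuples are the images
of the $\sigma$-tuples of~$B$ under all copies of~$B$. Since tuples of~$X_j$
carry only one symbol, each copy embeds $B^*$ into~$C_j$. The maps of the tower
are homomorphisms $C_{j+1}\to C_j$. By Lemma~\ref{lem:tower}(2), every
irreducible substructure of~$C_1$ maps homomorphically to~$B^*$, and so is
$\F$-free.

Take $t$ from the definition of narrowness for $W=C_1$. By Ramsey's theorem,
choose $w$ so that every graph with more than $w$ vertices has a clique of size
$|\dom B|+1$ or an independent set of size $t+1$. If $\F$ is mixing, take $n$
from Proposition~\ref{prop:good}. If instead the holes have length at most
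$\ell\ge4$, put $n=m+1$, with $m$ from Proposition~\ref{prop:triang}.

Let $f\colon M\to C_n$ be a homomorphism, where $M$ is some $F\in\F$, or a
piece of~$F$ whose roots $\bar m$ are sent into a copy $\beta$ of~$B$. Let $G$
be $\Gai(M)$, with the roots saturated if $M$ is a piece. It lies over
level~$n$.

If $M$ is a piece, then $G$ arises from an induced subgraph of $\Gai(F)$ by
eliminating a full component. By Lemma~\ref{lem:ops}(2), each minimal separator
of~$G$ is then the set of roots of a piece of~$F$ contained in~$M$. The same is
clear if $M=F$. These pieces map to~$C_1$, so no minimal separator of~$G$
contains an independent set of size $t+1$.

Obtain $G'$ from~$G$ by contracting each component of each fibre of~$f$. Then
$G'$ lies over level~$n$, and adjacent vertices have distinct images. So its
cliques have at most $|\dom B|$ vertices. Let $T$ be a minimal separator
of~$G'$. A minimal separator of~$G$ between the preimages of two full
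components meets the preimage of every vertex of~$T$. So $T$ also has no
independent set of size $t+1$, and $G'\in\G_w$. Neither elimination nor
contraction creates a longer hole. Under either hypothesis, therefore, $G'$ is
good.

Let $L$ realise~$G'$. Every tuple of~$M$ is contracted onto a clique of~$G'$,
and holds in the label of that clique. So the contraction is a homomorphism
$M\to L^*$. Since $L^*$ is $\F$-free, $M$ cannot be a member of~$\F$. Thus $C_n$
is $\F$-free. If $M$ is a piece, the image of~$\bar m$ is in $S_M$ in~$L$. This
image is a clique, and its label is pulled back from~$B$ by $\beta^{-1}f$. Hence
$\beta^{-1}f(\bar m)$ is in $S_M$ in~$B$.

Conversely, every $\tau$-tuple of~$B$ is witnessed in~$B^*$, so its image
under~$\beta$ is a $\tau$-tuple of~$\widehat C_n$. Order $\widehat C_n$
as~$X_n$. Then it belongs to~$\vec\C$, and every copy of~$B$ in~$X_n$ is an
embedding into it. Lemma~\ref{lem:tower}(1) gives
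$\widehat C_n\to(B)^A_r$.\qed

\subsection*{Proof of Corollary~\ref{cor:irr}}
Regular sets are narrow, so one direction is Corollary~\ref{cor:holes}.
Conversely, let $\vec\C$ be Ramsey, so that $\F$ is mixing. As $\tau$ is
finite, all the Gaifman graphs lie in some~$\G_w$, and there are finitely many
links with at most $2w$ elements. Choose $k\ge3$ so that all chains of
length~$k$ with such links have independent ends.

Suppose that the holes are unbounded. Lemma~\ref{lem:corridor} gives, in
$\Gai(F)$ for some $F\in\F$, a corridor long enough for windows
$U_0,\dots,U_k$. Choose any cuts~$K_i$ in them. The set
\[I=K_0^+\cup J_{a_1}\cup J_{a_1+1}\cup\dots\cup J_{a_k}\cup K_k^-\]
is a full component of $\Gai(F)-(K_0\cup K_k)$. The path from $J_1$ to~$J_s$
in Lemma~\ref{lem:corridor} shows that $K_0^-$ and $K_k^+$ lie in a second full
component. So $I$ is the interior of a piece~$M$.

The structure $W=F[V_1\cup\dots\cup V_k]$ contains~$M$. It is a proper
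substructure of~$F$, so it is $\F$-free by irredundancy. The links
$\widehat W[K_{i-1}\cup K_i]$ form a chain. A witness for this chain consists
of $k$ copies of~$W$ glued along $K_1,\dots,K_{k-1}$. Sending $V_i$ into the
$i$th copy maps $M$ to this witness, so the roots of~$M$ are in $S_M$ in the
chain.

The ends of the chain are independent. Hence a piece $M'$ equivalent to~$M$ maps
to two copies of~$W$ glued along~$Z$, with its roots going to $K_0$ in the first
copy and to $K_k$ in the second. Replace $M$ by~$M'$ in~$F$ to get a member $F'$
of~$\F$, up to isomorphism. Folding the two copies onto~$W$ gives a homomorphism
$F'\to F$ that fixes everything outside the interior of~$M'$. By irredundancy
it is injective, so no interior element of~$M'$ is sent to~$Z$. Being
connected, the interior is sent into just one of the two copies. But it has
neighbours both in $K_0\setminus Z$ and in $K_k\setminus Z$, a
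contradiction.\qed

\section{A note on local finiteness}\label{sec:lf}

We recall the condition from~\cite{HN19}. A \emph{homomorphism-embedding} is a
homomorphism that embeds every irreducible substructure. A \emph{completion} of
a structure is a homomorphism-embedding into a member of~$\vec\C$. The class
$\vec\C$ is \emph{locally finite}, within the class of all ordered structures,
if for every ordered~$C_0$ there is an $n$ with the following property. A
structure has a completion whenever it has a homomorphism-embedding to~$C_0$,
its irreducible substructures are in~$\vec\C$, and its substructures with at
most $n$ elements have completions.

\begin{prop}
There is a set $\F$ for which $\vec\C$ is Ramsey but not locally finite.
\end{prop}

\begin{proof}
For $m\ge2$, let $F_m$ have \emph{layers} $\{x_i,y_i\}$ for $0\le i\le m$. A
binary relation~$E$ leads from both elements of each layer to both elements of
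the next. Two unary relations mark the $x_i$ and the~$y_i$, respectively. Two
further binary relations are $P=\{(x_0,y_0)\}$ and $Q=\{(x_m,y_m)\}$. Let
$\F=\{F_m:m\ge2\}$. A minimal separator of $\Gai(F_m)$ is a single inner layer,
or the union of the two layers next to an inner layer. All holes have length
four. So $\vec\C$ is Ramsey by Corollary~\ref{cor:holes}.

Let $m\ge6$ be divisible by three. Identify the inner layers of~$F_m$ whose
indices are congruent modulo three, and order the resulting ten elements in a
fixed way. With empty $\tau$-relations, this gives an ordered structure~$C_0$
that does not depend on~$m$. Let $F_m'$ be $F_m$ with empty $\tau$-relations
and with $\preceq$ pulled back from~$C_0$ to the pairs that are equal or
adjacent. The quotient map $F_m'\to C_0$ is a homomorphism-embedding. Clearly
$F_m'$ has no completion.

Let $W$ be $F_m$ with one inner layer deleted. It is $\F$-free, as no component
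contains both a $P$-pair and a $Q$-pair. In~$\widehat W$ no $\tau$-relation
holds on a clique of $\Gai(W)$. Indeed, a piece with two roots sends them to the
two non-adjacent elements of an inner layer. A piece with four roots sends them
to layers at distance two. So $\widehat W$, with an ordering that extends the
given pairs, is a completion of $F_m'[\dom W]$. It follows that the irreducible
substructures of~$F_m'$ are in~$\vec\C$, and that all substructures with fewer
than $m-1$ elements have completions. Since $m$ is arbitrarily large, no $n$
works for~$C_0$.
\end{proof}

\section{Final comments}

\subsection*{Redundancy}
Corollary~\ref{cor:irr} needs irredundancy. Let $\F$ consist of a single loop
and of all directed cycles with a loop at every vertex. This set is regular and
has unbounded holes. But no piece maps to an $\F$-free digraph, so $\vec\C$ is
the Ramsey class of ordered loopless digraphs.

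\subsection*{Other expansions}
A failure of mixing does not exclude other Ramsey expansions of $\Forbh(\F)$.
For directed cycles, it is enough to require the ordering to extend the
reachability relation (see~\cite{HK}). Our results concern arbitrary orderings,
as in the question of~\cite{Fon}.

\subsection*{Problem}
Is $\vec\C$ a Ramsey class for every mixing~$\F$? By
Theorem~\ref{thm:main}(1), a positive answer would complete the classification.
We used narrowness only to place the contracted pieces in some~$\G_w$, but both
Proposition~\ref{prop:triang} and Proposition~\ref{prop:good} depend on that.
Two natural cases that we have not settled are mixing sets of bounded
treewidth, and sets with holes of bounded length but arbitrary separators.

\end{document}
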